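# Exact matching of the trace and Weyl anomalies beyond the minimal geometric deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace anomaly and the holographic Weyl anomaly are compared on static, spherically symmetric vacuum branes. For the minimal geometric deformation (MGD), their relative difference $\Upsilon$ was reported to be close to one at the horizon and at infinity. Deforming both metric components, we construct massive stellar exteriors and black holes with $\Upsilon=0$ at every radius. We determine exactly which field contents admit such black holes. They need one or two shell-free interfaces, and we find the least number in every case. For smooth black holes and a small number of scalars relative to the holographic central charge, the best uniform value of $\Upsilon$ lies asymptotically between $1/37$ and $1/17$. The corresponding sharp value for the MGD is $125/131$.

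## I. Introduction

The MGD turns solutions of general relativity into solutions of the effective Einstein equations on a Randall–Sundrum brane [1, 2] by altering the radial metric component [3]. Applied to the Schwarzschild solution, it gives a one-parameter family that also appears in Refs. [4, 5]. The extended MGD alters the temporal component too [6]. Since the vacuum brane equations leave one function undetermined [7], a further criterion is needed to choose among these geometries.

Anomalies supply one. Conformal fields acquire a trace anomaly on a curved background [8], and the bulk of AdS/CFT produces a holographic Weyl anomaly [9]. Casadio [10] proposed their relative difference $\Upsilon$ as a test. The holographic description is reliable when $\Upsilon\ll1$, and an exactly holographic black hole should have $\Upsilon=0$. Meert and da Rocha [11] applied the test to the MGD. They found $\Upsilon\approx1$ at the horizon and at infinity, whereas the Schwarzschild metric gives $\Upsilon=\infty$.

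Smaller values are known in special situations. Ref. [10] tunes two brane metrics so that $\Upsilon\simeq0$ at large distances. It also finds $\Upsilon=0$ for the massless member of the tidal family [12], for one particular number of fields. Ref. [13] tunes a gravitationally decoupled hairy black hole so that $\Upsilon\approx0$ at $r\to2M$. To our knowledge, no massive geometry has been shown to pass the test at all radii.

Here we treat $\Upsilon=0$ as the missing field equation and analyze it globally, for arbitrary central charges. The outcome is a set of exactly matched stellar exteriors, a necessary and sufficient condition for exactly matched black holes, and two-sided bounds for smooth black holes.

Sect. II reduces the brane equation to a first-order system. Sect. III computes the anomalies, finds the best value attainable by the MGD, and constructs the matched geometries. Sect. IV contains the conclusions.

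## II. Deformed exteriors: framework and metric

Outside matter, the brane Einstein tensor equals minus the projected bulk Weyl tensor [2]. The latter is traceless, so the brane vacuum equation is $R=0$. We measure masses as lengths and consider

$$
ds^2=-A(r)\,dt^2+\frac{dr^2}{B(r)}+r^2d\Omega^2,\qquad A,B>0. \tag{1}
$$

A dot denotes $d/d\ln r$. Define

$$
x=\frac{B\dot A}{A},\qquad y=\dot B,\qquad w=1-B,\qquad u=\frac{x}{2B}. \tag{2}
$$

The sectional curvatures of the $tr$, $t\theta$, $r\theta$ and $\theta\phi$ planes are $r^{-2}$ times $\frac12[x-\dot x+u(y-x)]$, $-x/2$, $-y/2$ and $w$. Hence $R=0$ becomes

$$
\dot x=2w-x-2y+u(y-x),\qquad \dot w=-y, \tag{3}
$$

where $y$ is the free function. The Ricci eigenvalues are $r^{-2}$ times $y-w$, $x-w$ and, twice, $w-(x+y)/2$. Writing $C^2=C_{ijkl}C^{ijkl}$ and $\mathcal R=R_{ij}R^{ij}$, one finds

$$
r^4C^2=3(x+y)^2,\qquad r^4\mathcal R=(x+y-2w)^2+\tfrac12(x-y)^2. \tag{4}
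$$

Three consequences of Eq. (3) will be needed. With $b=\sqrt B$, put

$$
J=\sqrt{\frac AB}\,\frac{xw}{r},\qquad D=r(2w-x),\qquad k=4-\frac{x+4B}{b}=\frac{D/r-2(1-b)^2}{b}. \tag{5}
$$

Direct differentiation gives

$$
\dot J=-\tfrac14r^3\sqrt{A/B}\,\bigl(C^2-2\mathcal R\bigr), \tag{6}
$$

$$
\dot D=ru\,(x-y), \tag{7}
$$

$$
\frac{d(rk)}{d\ln r}=\frac rb\left[6(1-b)^2-4(1-b)k+\tfrac12k^2\right]. \tag{8}
$$

Eq. (6) is the Gauss–Bonnet identity in spherical symmetry. Eq. (8) does not contain $y$.

We use the following terminology.

- A metric is *asymptotically flat* if $A\to1$, $rx\to2M$ and $rw\to2m$, with $M$ and $m$ finite. Here $M$ is the Newtonian mass, and $\gamma=m/M$ is the usual post-Newtonian parameter.
- A *black hole* is an asymptotically flat solution on $r>r_h>0$ for which $A$ and $B$ extend smoothly to $r_h$ and have simple zeros there. At the horizon, $w=1$, $x=y>0$ and $J>0$.
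- An *interface* is a sphere across which $A$, $A'$ and $B$ are continuous while $y$ jumps. Both fundamental forms are continuous, so it carries no shell [14]. Only the Weyl fluid jumps, and $R=0$ holds across it. Our metrics are smooth apart from finitely many interfaces.

The MGD metric is

$$
A=1-\frac{2M}{r},\qquad B=A\left(1+\frac{\ell}{r-3M/2}\right). \tag{9}
$$

It is a black hole for $\ell>-M/2$. The relation between $\ell$ and the brane tension used in Ref. [11] has $\ell<0$.

## III. Anomalies of the deformed exteriors

### A. The coefficient and its best MGD value

When $R=0$, the term $\Box R$ drops out and the Euler density is $C^2-2\mathcal R$. For conformal fields with central charges $a$ and $c$, the two anomalies are [8–10]

$$
\langle T\rangle_{\rm 4D}=\frac{(c-a)C^2+2a\mathcal R}{16\pi^2},\qquad
\langle T\rangle_{\rm CFT}=\frac{\mathcal R}{4\ell_p^2\sigma^2}\equiv\frac{c_h\mathcal R}{8\pi^2}. \tag{10}
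$$

The Planck length $\ell_p$ and the tension parameter $\sigma$ are normalized as in Ref. [10]. If $a=c$, the ratio of the anomalies does not depend on the metric, so we assume $a\ne c$. With $Q=C^2/\mathcal R$,

$$
\Upsilon=\left|\frac{\langle T\rangle_{\rm 4D}}{\langle T\rangle_{\rm CFT}}-1\right|=|\nu(Q-\kappa)|,\qquad
\nu=\frac{c-a}{2c_h},\qquad \kappa=2+\frac{2(c_h-c)}{c-a}. \tag{11}
$$

Thus $\kappa>2$ exactly when $c$ lies strictly between $a$ and $c_h$.

Refs. [10, 11] use conformal scalars. For $n$ of them, $c=3a=n/120$, and

$$
\nu=\frac{n\,\ell_p^2\sigma^2}{720\pi^2},\qquad \kappa=\frac1\nu-1,\qquad \Upsilon=|\nu(Q+1)-1|. \tag{12}
$$

The value $\Upsilon\approx1$ of Ref. [11] corresponds to $\nu(Q+1)\ll1$, where one anomaly is negligible compared with the other.

No tuning of the MGD parameters improves much on this. Put $\lambda=\ell/M$. Eqs. (4) and (9) give

$$
\lambda^2(Q+1)\big|_{r=2M}=\tfrac34+3\lambda+4\lambda^2,\qquad
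\lambda^2(Q+1)\big|_{r\to\infty}=32-16\lambda+3\lambda^2. \tag{13}
$$

For $-1/2<\lambda<0$, the ratio $\rho$ of the second value to the first exceeds $128/3$. Two positive numbers in ratio $\rho$ cannot both be closer to one than $(\rho-1)/(\rho+1)$. Therefore $\sup_r\Upsilon>125/131$.

To see that this is sharp, let $d=r-3M/2$. Then $x-w=\ell/d$ and $y-w=\ell M/(2d^2)$. As $\lambda\to0$, uniformly for $r\ge2M$,

$$
\lambda^2(Q+1)\longrightarrow\frac{48\,(d/r)^2}{\frac32+\frac{M}{2d}+\frac{3M^2}{8d^2}} .
$$

This function increases from $3/4$ to $32$. The choice $\nu=8\lambda^2/131$ then gives $\sup_r\Upsilon\to125/131$.

**Result 1.** *For scalar fields, every MGD black hole with $\ell<0$ has $\sup_r\Upsilon>125/131$, and this constant is optimal. For small $\ell>0$, Eq. (13) gives $\sup_r\Upsilon\ge125/131-O(\ell/M)$.*

### B. The matching equation

We now leave both $A$ and $B$ free. A solution of $R=0$ is called *matched* if $\langle T\rangle_{\rm 4D}=\langle T\rangle_{\rm CFT}$ everywhere, that is, if $C^2=\kappa\mathcal R$.

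On an asymptotically flat solution, $J\to0$. If the solution is matched and $\kappa\le2$, Eq. (6) makes $J$ nondecreasing, so $J\le0$. This excludes black holes, and also all exteriors with $M,m>0$.

Assume from now on that $\kappa>2$, and set $e=3/\kappa<3/2$. The matching condition is a quadratic equation for $y$ with positive leading coefficient, so $|y|\le{\rm const}\,(|x|+|w|)$. By Eq. (3) and Gronwall's inequality, a solution with $x=w=0$ at one radius is flat everywhere.

By Eq. (6), $J$ is now nonincreasing, hence nonnegative. If it vanished at a finite radius, then $\mathcal R=C^2=0$ beyond that radius, and the solution would be flat. Consequently, $x>0$ and $w>0$ throughout any matched black hole or matched exterior with $M>0$. On these solutions $\mathcal R>0$, so $\Upsilon$ is defined and equals zero.

In the variables $X=x/w>0$ and $Y=y/w$, Eq. (3) reads

$$
\dot X=G\equiv(Y-1)(X-2)+u(Y-X),\qquad \dot w=-Yw,\qquad u=\frac{Xw}{2(1-w)}. \tag{14}
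$$

Matching confines $(X,Y)$ to the conic

$$
F\equiv(X+Y-2)^2+\tfrac12(X-Y)^2-e(X+Y)^2=0. \tag{15}
$$

Its upper and lower branches, on which $F_Y$ is respectively positive and negative, are

$$
Y_\pm(X)=\frac{4-(1-2e)X\pm\sqrt{8\,[e(X^2+2)-(X-1)^2]}}{3-2e}. \tag{16}
$$

The branches meet at the *folds* $X=f_L\in(-2,1)$ and $X=f_R>1$, which solve $e=(X-1)^2/(X^2+2)$. One has $f_L>0$ exactly when $\kappa>6$. The fold $f_R$ exists exactly when $\kappa>3$, and $f_R>2$ exactly when $\kappa<18$.

Two further pairs of points matter.

**Points with $Y=1$.** They are

$$
X_L=\frac{1-\eta}{1+\eta},\qquad X_R=\frac1{X_L},\qquad \eta=\sqrt{2/\kappa}. \tag{17}
$$

At either point $X_0$,

$$
F_X=\frac{6(X_0-1)}{X_0+1},\qquad F_Y=\frac{2(X_0-1)(2-X_0)}{X_0+1},\qquad \frac{dY}{dX}=\frac{3}{X_0-2}. \tag{18}
$$

So $X_L$ always lies on the lower branch. The point $X_R$ lies on the upper branch if $\kappa>18$, where $X_R<2$. It lies on the lower branch if $\kappa<18$, where $X_R>2$. For $\kappa=18$ it is the fold $f_R=2$.

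**Points with $Y=X$.** They are $H_-=1/(1+\sqrt e)$ on the lower branch and, only for $\kappa>3$, $H_+=1/(1-\sqrt e)$ on the upper branch. At both, $dY/dX=-1$. Moreover $X_L<H_-<1<H_+$, and $H_+<2$ exactly when $\kappa>12$.

These zeros and slopes fix the following signs on the branches.

- $Y_\pm>X$ for $X<H_\pm$, and $Y_\pm<X$ for $X>H_\pm$.
- $Y_->1$ for $X<X_L$, and $Y_-<1$ for $X_L<X<2$. If $\kappa<18$, then $Y_-(2)<1$, and $Y_->1$ for $X>X_R$.
- $Y_+>1$ for $X<X_R$. If $\kappa<18$, then $Y_+>1$ everywhere.

**Behavior at a fold.** Let $X>0$ be a fold. Solving $F=F_Y=0$ gives

$$
Y=\frac{X^2-2X+4}{X+2},\qquad Y-X=\frac{4(1-X)}{X+2},\qquad 3-2e=\frac{(X+2)^2}{X^2+2}, \tag{19}
$$

and therefore

$$
\dot X=(Y-X)\left[u-\tfrac14(X-2)^2\right]. \tag{20}
$$

The factor $Y-X$ points into the allowed interval of $X$. The bracket increases with $w$ and vanishes at

$$
w_*=\frac{(X-2)^2}{X^2-2X+4}. \tag{21}
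$$

An orbit can thus arrive at the fold with increasing $r$ only at $w\le w_*$, and with decreasing $r$ only at $w\ge w_*$.

Equality never occurs. For $X=2$ this is clear, since then $w_*=0$. For $X\ne2$ we use the standard desingularization of a folded singularity [15]. Near the fold $F_X\ne0$, so $(Y,w)$ are coordinates. With $d\ln r=F_Y\,ds$, the flow is the analytic system

$$
\frac{dY}{ds}=-F_XG,\qquad \frac{dw}{ds}=-F_YYw .
$$

It has an equilibrium on the fold at $w=w_*$, where $F_X=2(X-Y)$ and $dX/dY=0$. The Jacobian there is

$$
\begin{pmatrix}-F_X(u+X-2)&-F_X(Y-X)\,u/(wB)\\[2pt] -(3-2e)Yw&0\end{pmatrix}.
$$

Using Eqs. (19)–(21), its discriminant is

$$
\begin{aligned}
{\rm tr}^2-4\det&=4(X-Y)^2\left[(u+X-2)^2-2(3-2e)\frac{Yu}{B}\right]\\
&=-\frac{(X-Y)^2(X-2)^2(X+2)}{4X(X^2+2)}\left[3X^2(X-3)^2+19X^2-68X+64\right].
\end{aligned} \tag{22}
$$

This is negative, because $68^2<4\cdot19\cdot64$. The eigenvalues are not real, so any orbit tending to the equilibrium winds around it and crosses the fold infinitely often. An orbit on one branch cannot do this.

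Finally, suppose that a solution with continuous $Y$ touches a fold at an interior radius. Then $X$ has an extremum, so $\dot X=0$ and $w=w_*$. Since $\dot w\ne0$, the contact is isolated. The solution therefore approaches it on one branch, which has just been excluded. We have proved:

**Fold lemma.** *An orbit that reaches a fold ends there. It does so at $w<w_*$ if $r$ is increasing, and at $w>w_*$ if $r$ is decreasing. A solution changes branch exactly at its interfaces.*

### C. Matched stellar exteriors

On an asymptotically flat matched solution, both roots $ry$ of the matching condition converge as $r\to\infty$. Since $y$ is continuous at large $r$, the product $ry$ converges. The identity $d(rw)/d\ln r=rw-ry$ forces its limit to be $2m$. Eq. (4) then gives

$$
2(M+m)^2=\kappa(M-m)^2. \tag{23}
$$

Hence $M=0$ exactly when $m=0$. If $M>0$, then $(X,Y)\to(X_0,1)$, where $X_0=1/\gamma$ is $X_L$ or $X_R$.

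The case $X_0=2$, which occurs for $\kappa=18$, is impossible. There $X\le f_R=2$, so $D\ge0$. By Eq. (7), $D$ is strictly increasing at large $r$, yet $D\to4m-2M=0$.

For $X_0\ne2$, the system (14) is analytic near $(X,w)=(X_0,0)$. By Eq. (18), its Jacobian is

$$
\begin{pmatrix}3&X_0(1-X_0)/2\\0&-1\end{pmatrix}.
$$

A hyperbolic saddle of an analytic planar field has analytic stable and unstable curves, and these contain all orbits that tend to it in the future or the past [16]. There is thus exactly one admissible orbit,

$$
X=X_0+\tfrac18X_0(X_0-1)\,w+O(w^2). \tag{24}
$$

Along it $\dot w=-w\,[1+O(w)]$, so $w$ is analytic in $1/r$. Rescaling $r$ sets the mass, and $A$ follows from $\dot A/A=x/B$. The first terms of the convergent expansions are

$$
\begin{aligned}
A&=1-\frac{2M}{r}-\frac{(\gamma-1)(7\gamma-2)}{2(2\gamma-1)}\frac{M^2}{r^2}+O(r^{-3}),\\
B&=1-\frac{2\gamma M}{r}-\frac{3\gamma(\gamma-1)}{2(2\gamma-1)}\frac{M^2}{r^2}+O(r^{-3}).
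\end{aligned} \tag{25}
$$

We next continue two of these orbits inward. Let $\mathcal E_L$ be the orbit with $X_0=X_L$. For $3<\kappa<18$, let $\mathcal E_R$ be the orbit with $X_0=X_R$. Both lie on the lower branch.

By Eq. (24), each moves from $X_0$ away from $X=1$. It cannot return, because $\dot X=u(1-X_0)$ on the line $X=X_0$. Hence $Y>1$, and the orbit is a graph $X(w)$ over a maximal interval $0<w<w_e$. It obeys

$$
B\frac{dX}{dB}=\frac{X(Y-X)}{2Y}+\frac{B(Y-1)(X-2)}{Y(1-B)}. \tag{26}
$$

For $\mathcal E_R$, and for $\mathcal E_L$ with $\kappa>6$, the variable $X$ stays in the compact interval between $X_0$ and the adjacent fold. There the first term on the right of Eq. (26) is bounded away from zero. If $B$ tended to zero, $X$ would be unbounded. The orbit therefore ends on the fold, and the fold lemma gives

$$
w_*<w_e<1. \tag{27}
$$

For the fold $f_L\in(0,1)$, Eq. (21) gives $w_*>1/3$.

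For $\mathcal E_L$ with $\kappa\le6$, there is no fold in $0<X<X_L$. Since $J$ increases inward, $X$ cannot tend to zero at any $w<1$. Thus $w_e=1$.

**Result 2.** *Let $\kappa>2$ and $M>0$. Near infinity there are exactly two asymptotically flat matched exteriors of mass $M$, with*

$$
\gamma_\pm=\frac{1\pm\sqrt{2/\kappa}}{1\mp\sqrt{2/\kappa}},
$$

*except that only $\gamma_+$ occurs when $\kappa=18$. They are analytic and have $\Upsilon=0$ at every radius. The $\gamma_+$ exterior extends inward at least to $B=2/3$. For $\kappa\le6$ it covers the whole range $0<B<1$.*

The value $B=2/3$ corresponds to a mass-to-radius ratio of $1/6$. For scalars, $|\gamma_\pm-1|=2\sqrt{2\nu}+O(\nu)$, so these exteriors approach the Schwarzschild exterior as $\nu\to0$ while remaining exactly matched. Tuning the deformation to cancel $\Upsilon$ at infinity is the idea of Ref. [10]. Result 2 achieves the cancellation at all radii.

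### D. Matched black holes

At a horizon $x=y$ and $w=1$, so $X=H$ with $H=H_-$ or $H=H_+$. Regard Eq. (26) as a planar flow with time $\ln B$. Because $dY/dX=-1$ at $H$, the point $(B,X)=(0,H)$ is a saddle with eigenvalues $1$ and $-1$. Exactly one orbit with $B>0$ leaves it, and this orbit is analytic:

$$
X=H+\frac{(H-1)(H-2)}{2H}\,B+O(B^2). \tag{28}
$$

Both $d\ln r/dB=1/(Yw)$ and $d\ln(A/B)/d\ln r=w(X-Y)/B$ are analytic at $B=0$, so the horizon is regular. Call the two orbits $\mathcal O_\pm$. On the line $X=H$ one has $\dot X=(H-1)(H-2)$, so for $H\neq2$ the orbit never recrosses this line.

**The orbit $\mathcal O_-$.** It stays in the strip $H_-<X<2$. Indeed, for $\kappa\ge18$ the branch ends at $f_R\le2$, and for $\kappa<18$ one has $\dot X=u(Y-2)<0$ at $X=2$.

In this strip $Y<1$, so $rw$ increases. Asymptotic flatness would therefore require $m>0$, and $X$ would tend to $X_L$ or $X_R$ along the lower branch. But $X_L<H_-$, the point $X_R$ is on the lower branch only if $X_R\ge2$, and $X_R=2$ was excluded above. No lower-branch orbit in this strip is asymptotically flat.

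**The orbit $\mathcal O_+$.** For $\kappa=12$, $H_+=2$, and uniqueness gives $X=Y=2$. This is the metric $A=B=1-r_h^2/r^2$.

For $\kappa>12$, the orbit stays in $[f_L,H_+]$. For $3<\kappa<12$, it stays in $[H_+,f_R]$. On either interval, the signs listed in Sect. III B give $Y\ge1+\delta$ and $|X-2|\ge\delta$ for some $\delta>0$.

If the orbit existed for all $r$, then $u\to0$. Eq. (14) would give $|\dot X|\ge\delta^2/2$ at large $r$, contradicting the boundedness of $X$. Hence $\mathcal O_+$ ends on the fold, at some $w_h<w_*$.

The metric $A=B=1-r_h^2/r^2$ is therefore the only matched black hole without interfaces.

**One interface.** Pair $\mathcal O_+$ with $\mathcal E_L$ if $\kappa>12$, and with $\mathcal E_R$ if $3<\kappa<12$. The two orbits end on the same fold. By Eq. (27), both are graphs $X(w)$ over the interval $[w_h,w_e]$.

At $w_h$ only $\mathcal O_+$ is on the fold, and at $w_e$ only the exterior orbit is. The graphs must cross. At a crossing, $x$ and $w$ agree, and constant rescalings of $r$ and $A$ on the inner piece make $A$, $A'$ and $B$ continuous. This produces a matched black hole with $M>0$ and one interface.

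**Two interfaces.** Let $2<\kappa\le12$. We first show that $k>0$ somewhere on $\mathcal O_-$.

Suppose instead that $k\le0$ along it, and fix a radius $r_1>r_h$ on the orbit. By Eq. (8), $rk$ increases, so $k$ is bounded below for $r\ge r_1$. Since $x+4B\ge H_-$, Eq. (5) keeps $b$ away from zero. The strip $H_-\le X\le2$ contains no fold, so the orbit exists for all $r$.

On it, $D$ is positive and increasing by Eq. (7). The assumption $k\le0$ and Eq. (5) give $2r(1-b)^2\ge D\ge D(r_1)$. Eq. (8) then yields $d(rk)/d\ln r\ge3D(r_1)>0$, so $k$ becomes positive, a contradiction.

Choose a point $(X_1,w_1)$ of $\mathcal O_-$ with $k>0$, and switch there to the upper branch. Eq. (8) implies

$$
\frac{d\ln(rk)}{d\ln r}\ge-\frac{4(1-b)}{b}. \tag{29}
$$

Thus $k$ stays positive. By Eq. (5), $D>0$ and hence $X<2$.

Put $X_*=\max(f_L,0)$. On $[X_*,2]$ one has $Y_+\ge1+\delta$ for some $\delta>0$. If $X$ never reached $X_*$, then $w$, $x$ and $k$ would be $O(r^{-1-\delta})$. The right side of Eq. (29) would then be integrable in $\ln r$, keeping $rk$ above a positive constant. These two conclusions are incompatible.

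The new orbit therefore reaches $X_*$ at some $w_2<w_1$. Also $w_2<w_e$, by the fold lemma when $\kappa>6$, and because $w_e=1$ otherwise.

At $w_2$ this orbit has smaller $X$ than $\mathcal E_L$. At $\min(w_1,w_e)$ it has larger $X$: either $w_1<w_e$ and $X_1>H_->X_L$, or $\mathcal E_L$ has reached the fold. The graphs cross, and gluing them gives a matched black hole with $M>0$ and two interfaces.

**Minimality.** For $\kappa<18$, every massive exterior lies on the lower branch. If $\kappa\le3$, so does the only horizon, and the number of interfaces must be even.

If $\kappa=12$, a massive solution with one interface would start on $\mathcal O_+$ and switch to the lower branch at $X=2$. It would enter the strip $H_-<X<2$, where it cannot be asymptotically flat.

**Result 3.** *Let $a\ne c$.*

1. *A black hole with $M>0$ and $\Upsilon=0$ at every radius exists if and only if $c$ lies strictly between $a$ and $c_h$. It then exists for every $M>0$ and can be chosen piecewise analytic.*
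2. *The least number of interfaces is one if $\kappa>3$ and $\kappa\ne12$. It is two if $2<\kappa\le3$ or $\kappa=12$.*
3. *The only matched black hole without interfaces is $A=B=1-r_h^2/r^2$, which has $M=0$ and $\kappa=12$.*

For scalars the existence condition is $\nu<1/3$, and one interface suffices for $\nu<1/13$. The exception in item 3 has $\nu=1/13$. It is the example of Ref. [10], now shown to be unique.

### E. Smooth black holes

It remains to ask how small $\Upsilon$ can be on a smooth black hole. We take scalar fields with $\nu\le0.07$ and define

$$
\Upsilon_{\rm opt}(\nu)=\inf\,\sup_{r\ge r_h}\Upsilon,
$$

where the infimum runs over smooth black holes with $R=0$.

**Upper bound.** Take the one-interface solution for a parameter $\kappa'>12$. The two graphs are analytic, so we may choose a crossing $w_c$ at which their difference changes sign. At this crossing $f_L<X<X_L$, with these points now evaluated for $\kappa'$.

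In a layer $|w-w_0|\le\delta$, prescribe $Y=\theta Y_++(1-\theta)Y_-$. Here $\theta$ is a smooth step in $(w-w_0)/\delta$, equal to one on the horizon side and zero on the other. Integrate Eq. (14) through the layer, starting on $\mathcal O_+$.

The final value of $X$ is continuous in $w_0$ and lies within $O(\delta)$ of $\mathcal O_+$. For small $\delta$, its difference from $\mathcal E_L$ changes sign as $w_0$ passes through a neighborhood of $w_c$. Some $w_0$ therefore lands exactly on $\mathcal E_L$. Since Eq. (14) ensures $R=0$ for any $Y$, this is a smooth vacuum black hole with $M>0$.

Outside the layer $Q=\kappa'$. Inside it $F\le0$, so $Q\ge\kappa'$. Each point also solves Eq. (15) with $e=3/Q$, so the radicand in Eq. (16) is nonnegative for that value of $e$. Using $0<X<X_L$, we get

$$
Q\le\frac{3(X^2+2)}{(1-X)^2}\le\frac{3(X_L^2+2)}{(1-X_L)^2}=\frac98\kappa'+\frac34\sqrt{2\kappa'}+\frac94. \tag{30}
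$$

Choose $\nu(\kappa'+1)=16/17$, which gives $\kappa'>12$. Then

$$
\frac{16}{17}\le\nu(Q+1)\le\frac{18}{17}+\frac34\sqrt{2\nu}+\frac{17}{8}\nu<\frac{18}{17}+2\sqrt\nu. \tag{31}
$$

The alternative choice $\kappa'=\kappa$ gives $\Upsilon=0$ outside the layer and $\Upsilon<\frac18+2\sqrt\nu$ inside it.

**Lower bound.** Suppose that a smooth black hole has $\Upsilon\le1/37$ everywhere, with $\nu$ small. All implied constants below are independent of $\nu$ and of the metric.

Eq. (4) gives $x,y=w\,[1+O(\sqrt\nu)]$. In particular $|\dot w|\le2|w|$, so $w>0$ throughout. Write

$$
X=1+\varepsilon\alpha,\qquad Y=1+\varepsilon\left(\zeta-\frac\alpha3\right),\qquad\text{so that}\qquad
Q=\frac{9(X+Y)^2}{4\varepsilon^2\left(\alpha^2+\frac98\zeta^2\right)} .
$$

Since $36/37\le\nu(Q+1)\le38/37$, the constant $\varepsilon$, of order $\sqrt\nu$, can be chosen so that

$$
1\le\alpha^2+\tfrac98\zeta^2\le\tfrac{19}{18}+O(\varepsilon). \tag{32}
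$$

At the horizon $\zeta=4\alpha/3$. We fix the sign of $\varepsilon$ so that $\alpha>0$ there, and Eq. (32) then gives $\alpha<2/3$. Eq. (14) becomes

$$
\dot\alpha=-(1-\varepsilon\alpha)\left(\zeta-\frac\alpha3\right)+u\left(\zeta-\frac{4\alpha}3\right). \tag{33}
$$

Put $z=2/w$. Then $\dot z=Yz$ and $u=X/(z-2)$, so $z$ increases from $2$ to infinity. The argument has three steps.

*First, $\alpha$ reaches $-1$.* While $|\alpha|<1$, Eq. (32) prevents $\zeta$ from vanishing, so $\zeta>0$. At $\alpha=2/3$ it gives $0.70<\zeta<0.74$, and both terms in Eq. (33) are negative. Hence $\alpha$ stays below $2/3$.

On the part of the region (32) with $\zeta\ge0$ and $-1\le\alpha\le2/3$, the combination $\zeta-\alpha/3$ has a positive lower bound. Since $u\to0$, Eq. (33) drives $\alpha$ to $-1$ at some first value $z=z_1$.

*Second, $z_1>12$.* At $\alpha=0$, Eq. (33) reads $\dot\alpha=\zeta(3-z)/(z-2)$. Therefore $\alpha\ge0$ up to $z=3$. For $3\le z\le12$, the integrating factor $\mu=(z-2)^{2/3}/z$ gives

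$$
\frac{d(\mu\alpha)}{dz}=-\mu\,\zeta\,\frac{z-3}{z(z-2)}+O(\varepsilon). \tag{34}
$$

The function $\mu$ has a single maximum, at $z=6$. For small $\varepsilon$,

$$
\zeta<0.97,\qquad \frac{\mu(6)}{\mu(12)}=2\left(\tfrac25\right)^{2/3}<1.09,\qquad
\int_3^{12}\frac{(z-3)\,dz}{z(z-2)}=\tfrac12\ln\tfrac{32}{5}<0.93 .
$$

The product of these bounds is below $0.984$, so $\alpha>-0.99$ for $z\le12$. Since $d\alpha/dz$ is bounded for $z\ge3$, the value $z_1$ exceeds $12$ by a fixed amount. For $z\ge z_1$, the variable $u$ is therefore smaller than $1/10$ by a fixed amount.

*Third, $\alpha$ runs away.* When $\alpha\le-1$, Eq. (32) gives $|\zeta|\le2/9+O(\varepsilon)$. For $z\ge z_1$, Eq. (33) then yields

$$
\dot\alpha\le\tfrac29(1-u)-\tfrac13(1-4u)+O(\varepsilon)=\frac{10u-1}{9}+O(\varepsilon).
$$

This is bounded above by a negative constant. Thus $\alpha\to-\infty$, contradicting Eq. (32).

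**Result 4.** *For scalar fields and all sufficiently small $\nu$,*

$$
\frac1{37}\le\Upsilon_{\rm opt}(\nu)\le\frac1{17}+2\sqrt\nu .
$$

*The upper bound holds for all $\nu\le0.07$. In that range there are also smooth massive black holes with $\Upsilon=0$ outside an arbitrarily thin spherical layer.*

## IV. Conclusions

The MGD gives a finite anomaly coefficient, as found in Ref. [11]. With the sign of the deformation used there, however, no tuning keeps the coefficient below $125/131$ throughout a black hole exterior. Deforming the temporal component as well removes the mismatch completely. For scalars with $\nu<1/3$, there are analytic stellar exteriors and piecewise analytic black holes of every positive mass on which the two anomalies agree at all radii.

For general fields, matched black holes exist precisely when $c$ lies strictly between $a$ and $c_h$. A massive one must have a jump in the Weyl fluid. If smoothness is required, a mismatch of a few percent is both attainable and unavoidable at small $\nu$. The exact limiting value of $\Upsilon_{\rm opt}$ between $1/37$ and $1/17$ is not determined here.

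Like Refs. [10, 11], this work concerns the vacuum region of the brane. We have not constructed stellar interiors, and equality of the two traces does not by itself establish a regular five-dimensional bulk. The analytic exteriors of Result 2 contain no free function and are natural data for that problem.
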